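\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf A time quasi-crystal in the current fluctuations\\ of the exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the probability that the time averaged current of the weakly asymmetric exclusion process on the torus of dimension $d\ge2$ takes an atypical value $J$. We solve the space-time variational problem for this probability when $J$ is small, the field is constant and strong enough, and the density $m$ is such that balls are isoperimetric ($m<1/\pi$ if $d=2$). The optimal path is a rigidly moving droplet. It is stable, and unique up to translations. For almost every $J$ the components of its velocity are rationally independent, so that it is quasi-periodic with $d$ frequencies and no periodic path is optimal. This realizes the quasi-crystal scenario envisaged by Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim. We deduce that the particle system, conditioned on its current, has undamped time correlations with incommensurate frequencies.
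\end{abstract}

\section{Introduction}

\subsection{Dynamical phase transitions}

Equilibrium phases are classified by the symmetries they break. A fluid is invariant under all translations, a crystal only under a lattice, and a quasi-crystal is ordered without being periodic. Out of equilibrium a similar classification is possible if configurations are replaced by histories. One conditions a diffusive system to carry an atypical current for a long time, and asks which history it follows. The symmetry at stake is then invariance under time shifts.

This point of view is due to Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{BDGJL5,BDGJL6}. For a lattice gas of linear size $N$, the probability that the current averaged over $[0,T]$ is close to $J$ behaves as $\exp\{-N^dT\,\Phi(J)\}$. Here $\Phi(J)$ is the least action per unit time of a path of density and current with that average. They showed that
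\[
\Phi\le U^{**}\le U ,
\]
where $U$ is the least action of a time independent path and $U^{**}$ is its convex envelope. In one dimension $U$ is the functional of Bodineau and Derrida \cite{BD4}.

Four behaviours of the minimizer are listed in \cite[Section 4]{BDGJL6}. It may be time independent, as in a single phase. It may alternate between time independent states, as in phase coexistence. It may be periodic, as a crystal. Finally it may depend on time without being periodic, a case which the authors compared to a quasi-crystal. Their examples concern the first three.

\subsection{Time dependent minimizers}

On a ring, travelling waves can cost less than the flat profile. This was found in \cite{BD5} for the weakly asymmetric exclusion process and in \cite{BDGJL6} for the Kipnis--Marchioro--Presutti model. For exclusion the waves have been observed numerically \cite{PGH} and interpreted as time crystals \cite{HCPH}. Bertini, Gabrielli and Landim \cite{BGL} proved that, in any dimension, the variational problem does govern the exclusion process on the torus, in either order of the limits $N,T\to\infty$.

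In two dimensions, Tiz\'on-Escamilla et al.\ \cite{TPGH} studied this process by linear stability analysis and simulation, at density $0.3$ and field $10$. They found planar waves, which are again periodic in time, and left open the possibility of other patterns deeper in the ordered phase. As far as we know, for $d\ge2$ the minimizer has been identified rigorously only in situations where it does not depend on time, and no model has been shown to follow the fourth scenario. Time quasi-crystals have been discussed in other settings, such as periodically driven quantum gases \cite{GKS}.

\subsection{A quasi-periodic phase}

We show that the fourth scenario occurs in the exclusion process with a constant field, in every dimension $d\ge2$. For strong fields and small currents we determine $\Phi$ and its minimizers among all space-time paths. The particles gather in a droplet, which moves with a velocity $v(J)$. The map $J\mapsto v(J)$ is a diffeomorphism, so that for almost every $J$ the droplet winds densely around the torus. The model is homogeneous in space and time, and the $d$ incommensurate frequencies arise spontaneously.

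The proof has two parts. At $J=0$ the problem reduces to a static one of Allen--Cahn type, which also appears in the study of the activity \cite{LGW}. We need its minimizer to be unique and nondegenerate, and prove this in the Appendix by classical methods. Related results are the symmetry of droplets on the torus \cite{GWW}, their uniqueness and stability in $\R^d$ under a different constraint \cite{MR}, and the spectral estimates of \cite{AF,Chen}.

For $J\ne0$ we construct a functional of the density which solves the Hamilton--Jacobi equation along the moving droplet and is a strict subsolution elsewhere. The use of subsolutions comes from Aubry--Mather theory \cite{Mather,FS}. Locating a wave by orthogonality conditions comes from the stability theory of solitons \cite{GSS}.

The model is defined in Section~\ref{s:model} and the result is stated in Section~\ref{s:result}. The variational problem is solved in Section~\ref{s:waves}. In Section~\ref{s:qc} we exclude periodic paths and return to the particle system.

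\section{Microscopic model and macroscopic description}
\label{s:model}

Fix $d\ge2$, a field $E\in\R^d$ and a density $m\in(0,1)$. The weakly asymmetric exclusion process on $(\Z/N\Z)^d$ has generator
\begin{equation}\label{gen}
\mc L_Nf(\eta)=\frac{N^2}2\sum_{|x-y|=1}\eta_x(1-\eta_y)\,e^{E\cdot(y-x)/N}\,[f(\eta^{x,y})-f(\eta)],
\end{equation}
where $\eta^{x,y}$ is obtained from $\eta$ by exchanging $\eta_x$ and $\eta_y$. The number of particles is $(m+o(1))N^d$. The mobility is $\chi(\rho)=\rho(1-\rho)$.

Let $\T=\R^d/\Z^d$, and let $\mc M$ be the set of profiles $\rho:\T\to[0,1]$ of mass $m$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$. We also set
\[
f^z=f(\cdot-z),\qquad \zeta_n(\rho)=\int\rho(u)\,e^{2\pi i n\cdot u}\,du,\quad n\in\Z^d .
\]
A \emph{path} on $[0,T]$ is a pair $(\rho,j)$ such that $t\mapsto\rho(t)\in\mc M$ is weakly continuous, $\partial_t\rho+\nabla\cdot j=0$ in the weak sense, and $\iint(|\nabla\rho|^2+|j|^2)/\chi(\rho)<\infty$. Its action is
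\[
\mc I_{[0,T]}=\int_0^T\mc U(\rho(t),j(t))\,dt,\qquad
\mc U(\rho,j)=\frac12\int\frac{|j+\frac12\nabla\rho-\chi(\rho)E|^2}{\chi(\rho)}\,du .
\]
All other trajectories have infinite action \cite{BGL}. We call the path \emph{closed} if $\rho(T)=\rho(0)$, and write $\bar\jmath=T^{-1}\iint j\in\R^d$.

Fix a smooth initial profile in $\mc M$ with values in $(0,1)$. For $J\in\R^d$, following \cite{BDGJL6},
\begin{equation}\label{Phi}
\Phi(J)=\lim_{T\to\infty}\frac1T\inf\Big\{\mc I_{[0,T]}:\ \frac1T\int_0^Tj(t,u)\,dt=J\ \text{ for a.e. }u\Big\},
\end{equation}
the infimum being over the paths that start from this profile. For a divergence free field $J$ we let $U(J)=\inf_{\rho\in\mc M}\mc U(\rho,J)$.

Expanding the square in $\mc U$ gives
\begin{equation}\label{split}
\mc I_{[0,T]}=\int_0^T\Big\{\int\frac{|j|^2}{2\chi(\rho)}\,du+\mc E(\rho)\Big\}dt-T\,E\cdot\bar\jmath
+\frac{S(\rho(T))-S(\rho(0))}2 ,
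\end{equation}
where $S(\rho)=\int[\rho\log\rho+(1-\rho)\log(1-\rho)]$ and
\[
\mc E(\rho)=\int\Big\{\frac{|\nabla\rho|^2}{8\chi(\rho)}+\frac{|E|^2}2\chi(\rho)\Big\}du .
\]
We used the identity $\iint j\cdot\nabla\rho/\chi(\rho)=S(\rho(T))-S(\rho(0))$. It follows from the chain rule for $S(\epsilon+(1-2\epsilon)\rho)$ and dominated convergence, since $\chi(\epsilon+(1-2\epsilon)\rho)\ge\chi(\rho)$.

We shall often describe a profile by the angle $\theta\in[0,\pi]$ such that $\rho=\sin^2(\theta/2)$. With $L=|E|$, the functional $\mc E$ and its $L^2$ gradient with respect to $\rho$ are
\begin{equation}\label{angle}
\mc E=\frac18\int\big(|\nabla\theta|^2+L^2\sin^2\theta\big),\qquad
\mc E'(\rho)=\frac{-\Delta\theta+L^2\sin\theta\cos\theta}{2\sin\theta}.
\end{equation}

\section{Large deviation of the time averaged current}
\label{s:result}

\subsection{Statement of the result}

Our only assumption on the density is geometric.
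\begin{itemize}
\item[(H)] The subsets of $\T$ of volume $m$ with least perimeter are exactly the balls of some radius $r<1/2$.
\end{itemize}
It holds for $m<1/\pi$ if $d=2$ \cite{HHM}, and for small $m$ in any dimension \cite{MJ}. By particle-hole symmetry everything below also applies to the density $1-m$.

A \emph{travelling wave} with mean current $J$ is a triple $(\rho_J,j_J,v)$, with $\rho_J\in\mc M$ and $v\in\R^d$, such that $\nabla\cdot j_J=v\cdot\nabla\rho_J$ and $\int j_J=J$. It defines the path $t\mapsto(\rho_J^{vt},j_J^{vt})$. The squared distance from the translates of the wave is
\[
\mc D_J(\rho,j)=\inf_{z\in\T}\big\{\|\rho-\rho_J^z\|^2+\|j-j_J^z\|^2\big\}.
\]

\medskip\noindent{\bf Theorem.} {\it Let $d\ge2$ and assume {\rm(H)}. There is $E_0$ such that the following holds whenever $|E|\ge E_0$. There exist $\delta,c>0$ and travelling waves $(\rho_J,j_J,v(J))$, $|J|<\delta$, depending analytically on $J$ in $C^2\times C^2\times\R^d$, with $0<\rho_J<1$ and these properties.
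\begin{itemize}
\item[\rm(a)] $\Phi(J)=\mc U(\rho_J,j_J)$. In particular $\Phi$ is analytic for $|J|<\delta$.
\item[\rm(b)] There is a bounded function $B_J$ on $\mc M$ such that, for every $T$ and every path,
\begin{equation}\label{stab}
\begin{split}
\mc I_{[0,T]}\ \ge\ &T\big[\Phi(J)+\nabla\Phi(J)\cdot(\bar\jmath-J)\big]+c\int_0^T\mc D_J(\rho(t),j(t))\,dt\\
&+B_J(\rho(T))-B_J(\rho(0)).
\end{split}
\end{equation}
\item[\rm(c)] The map $v$ is a diffeomorphism onto its image, and $v(J)=\kappa J+O(|J|^3)$ with $\kappa>0$. Moreover $\zeta_{e_k}(\rho_J)\ge c$ for $k=1,\dots,d$.
\item[\rm(d)] Every closed path of duration $\tau$ satisfies
\begin{equation}\label{per}
\frac1\tau\,\mc I_{[0,\tau]}\ \ge\ \Phi(J)+\nabla\Phi(J)\cdot(\bar\jmath-J)+c\,\frac{\dist(\tau v(J),\Z^d)^2}{\tau^2}.
\end{equation}
\end{itemize}}

Call $J$ \emph{nonresonant} if $n\cdot v(J)\ne0$ for all $n\in\Z^d\setminus\{0\}$. By (c), the other currents form a countable union of analytic hypersurfaces, which has measure zero. For nonresonant $J$ the optimal path is quasi-periodic with $d$ independent frequencies. By (d), every periodic path with mean current $J$ then costs strictly more than $\Phi(J)$.

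The thresholds $E_0$ and $\delta$ are not explicit, and $\delta$ depends on $E$. We make no claim about larger currents.

\subsection{The optimal profile at zero current}

By \eqref{split}, the cheapest way to carry no current is to stay at a minimizer of $\mc E$. In the Appendix we prove that, under (H), the following holds for all large $L$.
\begin{itemize}
\item[(S1)] Up to translations, $\mc E$ has exactly one minimizer $\rho_0=\sin^2(\theta_0/2)$ in $\mc M$. It is smooth, $0<\rho_0<1$, and $\mc E'(\rho_0)$ is a constant $\nu_0$. It can be centred so that it is invariant under reflections and permutations of the coordinates, with $\partial_k\rho_0<0$ for $0<u_k<1/2$.
\item[(S2)] On $\{\psi\in H^1:\langle\psi,\sin\theta_0\rangle=0\}$ the form
\[
Q(\psi)=\int\big\{|\nabla\psi|^2+(L^2\cos2\theta_0-2\nu_0\cos\theta_0)\,\psi^2\big\}
\]
is nonnegative, and it vanishes only on the span of $\partial_1\theta_0,\dots,\partial_d\theta_0$.
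\item[(S3)] The periodic solution $w$ of $\nabla\cdot[\chi(\rho_0)(e_1+\nabla w)]=0$ satisfies $\int\rho_0\,\partial_1w<0$.
\end{itemize}
As $L\to\infty$ the profile $\rho_0$ converges to the indicator of a ball. Property (S3) is what makes this droplet move when a current is imposed. From (S1) we get
\begin{equation}\label{alpha}
\alpha:=\zeta_{e_k}(\rho_0)=-\frac1{2\pi}\int\partial_k\rho_0\,\sin2\pi u_k>0 .
\end{equation}

\section{Travelling droplets}
\label{s:waves}

In this Section $E$ is fixed, and (S1)--(S3) are all that we use. We first label the waves by a small vector $A\in\R^d$, conjugate to the current. Constants do not depend on $A$.

\subsection{Construction of the waves}

For $\rho$ close to $\rho_0$ in the H\"older space $C^{4,1/2}$, consider the linear problem for $(q,v)\in C^{4,1/2}\times\R^d$
\begin{equation}\label{cell}
\nabla\cdot[\chi(\rho)(A+\nabla q)]=v\cdot\nabla\rho,\qquad \int\rho\,\nabla q=0,\qquad\int q=0 .
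\end{equation}
Put $j=\chi(\rho)(A+\nabla q)$. Multiplying the first equation by $q$ gives
\begin{equation}\label{orth}
\int j\cdot\nabla q=v\cdot\int\rho\,\nabla q=0 .
\end{equation}
For $A=0$ this forces $q=0$. It then forces $v=0$, because $\partial_1\rho,\dots,\partial_d\rho$ are linearly independent. By the Fredholm alternative, \eqref{cell} has a unique solution, which is linear in $A$ and analytic in $\rho$. If $\rho$ is even under $u\mapsto-u$, then $q$ is odd.

Define two matrices by $\int j=\sigma(\rho)A$ and $v=\mu(\rho)A$. By \eqref{orth},
\begin{equation}\label{sigma}
A\cdot\sigma(\rho)A=\int\chi(\rho)\,|A+\nabla q|^2\ge |A|^2\min\chi(\rho) .
\end{equation}
By the cubic symmetry of $\rho_0$, the matrices $\sigma(\rho_0)$ and $\mu(\rho_0)$ are scalars $\sigma_0>0$ and $\mu_0$.

We claim that $\mu_0>0$. Take $\rho=\rho_0$, $A=e_1$, and let $w$ be as in (S3). By the equation for $w$, the integral $\int j\cdot(e_1+\nabla w)$ equals $\int\chi(\rho_0)|e_1+\nabla w|^2$. By \eqref{cell} it also equals $\sigma_0+\mu_0\int\rho_0\,\partial_1w$. Hence, using \eqref{sigma},
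\[
-\mu_0\int\rho_0\,\partial_1w=\sigma_0-\int\chi(\rho_0)|e_1+\nabla w|^2=\int\chi(\rho_0)\,|\nabla(q-w)|^2 .
\]
The right hand side is positive, since $\int\rho_0\,\partial_1q=0\ne\int\rho_0\,\partial_1w$. The claim follows from (S3).

We next look for an even profile $\rho$ and a number $\nu$ such that
\begin{equation}\label{profile}
\mc E'(\rho)=\tfrac12\chi'(\rho)\,|A+\nabla q|^2-v\cdot\nabla q+\nu,\qquad\int\rho=m,
\end{equation}
where $(q,v)$ solves \eqref{cell}. Multiply the first equation by $2\sin\theta$ and regard $(\theta,\nu)$ as the unknown. We obtain an analytic map from $C^{4,1/2}_{\rm even}\times\R$ to $C^{2,1/2}_{\rm even}\times\R$, which vanishes at $(\theta_0,\nu_0)$ when $A=0$. Its linearization at that point is Fredholm of index zero. If $(\psi,\dot\nu)$ is in the kernel, then $\langle\psi,\sin\theta_0\rangle=0$ and $Q(\psi)=0$. By (S2) $\psi$ is odd, so $\psi=0$ and then $\dot\nu=0$.

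The implicit function theorem therefore gives a solution $(\theta_A,\nu_A)$ for small $A$. It is analytic in $A$, and even in $A$ by local uniqueness. Let $\rho_A,q_A,j_A,v_A$ be the associated quantities. Then $\theta_A=\theta_0+O(|A|^2)$ and $q_A=O(|A|)$ in $C^{4,1/2}$, and
\[
J:=\int j_A=\sigma_0A+O(|A|^3),\qquad v_A=\mu_0A+O(|A|^3).
\]
Both are local analytic diffeomorphisms of $\R^d$. Labelling the waves by $J$, we obtain the family of the Theorem. Property (c) holds with $\kappa=\mu_0/\sigma_0$, its last assertion coming from \eqref{alpha}. By \eqref{split} and \eqref{sigma}, the action per unit time of the wave is
\begin{equation}\label{phi}
\phi(J):=\mc U(\rho_A,j_A)=\mc E(\rho_A)+\big(\tfrac12A-E\big)\cdot J .
\end{equation}

\subsection{A subsolution of the Hamilton--Jacobi equation}

If $\zeta_{e_1}(\rho),\dots,\zeta_{e_d}(\rho)$ are all nonzero, we define the centre $z(\rho)\in\T$ by $2\pi z_k(\rho)=\arg\zeta_{e_k}(\rho)$. Then $z(\rho^y)=z(\rho)+y$ and $z(\rho_A)=0$. Choose a smooth function $b$ equal to $0$ on $[0,\alpha/4]$ and to $1$ on $[\alpha/2,\infty)$. For $\rho\in L^2$ set
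\[
W(\rho)=\big\langle q_A^{\,z(\rho)},\rho\big\rangle\prod_{k=1}^d b\big(|\zeta_{e_k}(\rho)|\big),
\]
with $W=0$ where the product vanishes. This functional is translation invariant and bounded on $\mc M$. Let $p[\rho]$ be its $L^2$ gradient, and define
\[
G(\rho)=\frac12\int\chi(\rho)\,\big|A+\nabla p[\rho]\big|^2 .
\]

The functional $W$ has the form $\langle\Gamma(\xi),\rho\rangle$, where $\xi_l=\langle f_l,\rho\rangle$ and $f_1,\dots,f_{2d}$ are the functions $\cos2\pi u_k$, $\sin 2\pi u_k$. The kernel $\Gamma(\xi)(u)$ is jointly $C^4$ in $(\xi,u)$, with norm $O(|A|)$ on bounded sets. We have
\[
p[\rho]=\Gamma(\xi)+\sum_l\langle\partial_{\xi_l}\Gamma(\xi),\rho\rangle\,f_l .
\]
Hence $\rho\mapsto p[\rho]$ is a $C^2$ map from $L^2$ to $C^1(\T)$. On $\mc M$ this map and its first two derivatives are $O(|A|)$. Since $\chi$ is quadratic, $G$ is $C^2$ on $L^2$, and
\begin{equation}\label{G2}
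|G(\rho)|\le C|A|^2,\qquad |D^2G(\rho)(h,h)|\le C|A|^2\|h\|^2,\qquad\rho\in\mc M .
\end{equation}

We now compute the derivative of $G$ at $\rho_A$. Near $\rho_A$ the cutoff equals one. The terms of $p[\rho_A]$ that come from varying $z(\rho)$ are proportional to $\langle\partial_kq_A,\rho_A\rangle$, which vanishes by \eqref{cell}. Thus $p[\rho_A]=q_A$, and by translation invariance $p[\rho_A^y]=q_A^y$ for all $y$. Differentiating in $y$ gives $Dp[\rho_A]\,\partial_k\rho_A=\partial_kq_A$. The operator $Dp[\rho_A]$ is symmetric, being the Hessian of $W$. Therefore
\[
\int j_A\cdot\nabla\big(Dp[\rho_A]h\big)=-\big\langle v_A\cdot\nabla\rho_A,\,Dp[\rho_A]h\big\rangle=-\langle v_A\cdot\nabla q_A,h\rangle ,
\]
and by \eqref{profile}
\begin{equation}\label{DG}
DG(\rho_A)h=\big\langle\tfrac12\chi'(\rho_A)|A+\nabla q_A|^2-v_A\cdot\nabla q_A,\,h\big\rangle
=\langle\mc E'(\rho_A)-\nu_A,h\rangle .
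\end{equation}

We claim that, for small $A$ and all $\rho\in\mc M$,
\begin{equation}\label{HJ}
\mc E(\rho)-G(\rho)\ \ge\ \mc E(\rho_A)-G(\rho_A)+c\,\inf_z\|\rho-\rho_A^z\|^2 .
\end{equation}

Suppose first that $z(\rho)=0$ and that $\psi=\theta-\theta_A$ satisfies $\|\psi\|_{H^1}\le\epsilon$, with $\epsilon$ to be chosen. As a function of $\theta$, the quantity $\mc E(\rho)-\langle\mc E'(\rho_A),\rho\rangle$ is stationary at $\theta_A$. Moreover $\mc E'(\rho_A)=\nu_0+O(|A|)$ uniformly. Taylor's formula in \eqref{angle} gives
\begin{equation}\label{taylor}
\mc E(\rho)-\mc E(\rho_A)-\langle\mc E'(\rho_A),\rho-\rho_A\rangle=\tfrac18Q(\psi)+O\Big(|A|\,\|\psi\|^2+\int|\psi|^3\Big).
\end{equation}
Since $|\psi|\le\pi$, the Sobolev inequality bounds $\int|\psi|^3$ by $C\|\psi\|_{H^1}^s$ for some $s>2$.

The difference $\rho-\rho_A$ is orthogonal to $1$ and to each $\sin2\pi u_k$. Hence the $d+1$ linear functionals
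\[
\langle\psi,\sin\theta_0\rangle,\qquad\langle\psi,\sin\theta_0\,\sin2\pi u_k\rangle,\quad k=1,\dots,d,
\]
are $O(|A|\,\|\psi\|+\|\psi\|^2)$. By \eqref{alpha}, $\langle\partial_l\theta_0,\sin\theta_0\sin2\pi u_k\rangle=-4\pi\alpha\,\delta_{kl}$. Thus their common kernel meets the span of the $\partial_l\theta_0$ only at zero. By (S2) and Rellich's theorem, $Q$ is coercive in $H^1$ on that kernel. It follows that \eqref{taylor} is at least $c\|\psi\|^2_{H^1}$ if $\epsilon$ and $A$ are small.

On the other hand, by \eqref{G2}, \eqref{DG} and the equality of the masses,
\[
G(\rho)-G(\rho_A)-\langle\mc E'(\rho_A),\rho-\rho_A\rangle\le C|A|^2\|\rho-\rho_A\|^2 .
\]
Since $|\rho-\rho_A|\le|\psi|/2$, subtracting the two estimates proves \eqref{HJ} in this case.

We turn to a general $\rho$. In the variable $\theta$, any minimizing sequence for $\mc E$ has a subsequence converging weakly in $H^1$ to a translate of $\theta_0$. The convergence is strong, because the energies converge. So there is $\gamma>0$ with the following property: if $\mc E(\rho)\le\mc E(\rho_0)+\gamma$, then $z(\rho)$ is defined and $\|\theta^{-z(\rho)}-\theta_0\|_{H^1}\le\epsilon/2$. For such $\rho$ the previous case applies, by translation invariance. For all other $\rho$, the difference between $\mc E(\rho)-G(\rho)$ and $\mc E(\rho_A)-G(\rho_A)$ is at least $\gamma-C|A|^2\ge\gamma/2$, while $\|\rho-\rho_A\|\le1$. This proves \eqref{HJ}.

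\subsection{Solution of the variational problem}

Along any path the Fourier coefficients of $\rho$ are absolutely continuous in time. So is $W(\rho(t))$, and its derivative is $\int j\cdot\nabla p[\rho]$. Set
\[
\hat\jmath[\rho]=\chi(\rho)(A+\nabla p[\rho]),\qquad B_J=W+S/2 .
\]
Completing the square in \eqref{split} we get the identity
\begin{equation}\label{identity}
\begin{split}
\mc I_{[0,T]}={}&\int_0^T\Big\{\int\frac{|j-\hat\jmath[\rho]|^2}{2\chi(\rho)}\,du+\mc E(\rho)-G(\rho)\Big\}dt\\
&+T(A-E)\cdot\bar\jmath+B_J(\rho(T))-B_J(\rho(0)).
\end{split}
\end{equation}
The map $\hat\jmath$ is Lipschitz on $\mc M$ for the $L^2$ norm, and $\hat\jmath[\rho_A^z]=j_A^z$. Thus, for every $z$,
\[
\|j-j_A^z\|\le\|j-\hat\jmath[\rho]\|+C\|\rho-\rho_A^z\| .
\]
Now use $\chi\le1/4$, \eqref{HJ}, and $G(\rho_A)=\frac12A\cdot J$. The curly bracket in \eqref{identity} is at least $\mc E(\rho_A)-\frac12A\cdot J+c\,\mc D_J(\rho,j)$. In view of \eqref{phi}, this is \eqref{stab} with $\phi(J)$ in place of $\Phi(J)$ and $A-E$ in place of $\nabla\Phi(J)$. In particular the lower limit in \eqref{Phi} is at least $\phi(J)$.

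For the upper bound take a nonresonant $J'$ close to $J$. During $[0,1]$, interpolate linearly from the initial profile to $\rho_{J'}$, using a gradient current. Follow the wave of $J'$ during $[1,T-1]$, and interpolate back to the initial profile during $[T-1,T]$. The two interpolations have a cost bounded in $T$.

This path is closed, so its time averaged current $J_T(u)$ is divergence free. By Weyl's equidistribution theorem, $J_T\to J'$ uniformly. Add $J-J_T$ to the current at all times. The density does not change, and the constraint in \eqref{Phi} now holds exactly. Since $\chi$ is bounded below along the path, the action per unit time changes by $O(\|J-J_T\|_\infty)$. The upper limit in \eqref{Phi} is therefore at most $\phi(J')+C|J-J'|$. Letting $J'\to J$ we obtain $\Phi(J)=\phi(J)$, which is (a).

Applying the lower bound to the wave of $J'$ gives $\phi(J')\ge\phi(J)+(A-E)\cdot(J'-J)$ for all $|J'|<\delta$. Hence $\nabla\Phi(J)=A-E$, and (b) follows. The lower bound involves only $\bar\jmath$. Thus $\Phi(J)$ does not change if the constraint in \eqref{Phi} is imposed only on the space average, as in \cite{BD5,TPGH}.

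\section{Dynamical phase transitions: the quasi-crystal}
\label{s:qc}

\subsection{Comparison with periodic paths}

Write $v=v(J)$ and $\zeta_n(t)=\zeta_n(\rho(t))$. By the continuity equation,
\[
\dot\zeta_n-2\pi i\,(n\cdot v)\,\zeta_n=2\pi i\int n\cdot(j-v\rho)\,e^{2\pi in\cdot u}\,du .
\]
The right hand side is a bounded linear functional of $(\rho,j)$. It vanishes on the translates of the wave, because $j_J-v\rho_J$ is divergence free. Hence, for a.e.\ $t$,
\begin{equation}\label{osc}
\big|\dot\zeta_n-2\pi i(n\cdot v)\zeta_n\big|^2+\big(|\zeta_n|-|\zeta_n(\rho_J)|\big)^2\le C_n\,\mc D_J(\rho,j).
\end{equation}

We can now prove (d). Take a closed path of duration $\tau$, extend it periodically, and let $D$ be the time average of $\mc D_J$. By \eqref{stab} it suffices to show that
\[
\dist(\tau v,\Z^d)\le C\tau\sqrt D .
\]
The left hand side is at most $\tau|v|$, so we may assume that $D$ is smaller than any fixed constant. By \eqref{osc} and (c) there is then a time $t_0$ at which $|\zeta_{e_k}(t_0)|\ge c/2$ for all $k$. Integrate the derivative of $e^{-2\pi iv_kt}\zeta_{e_k}(t)$ from $t_0$ to $t_0+\tau$. By \eqref{osc} and periodicity,
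\[
|1-e^{2\pi iv_k\tau}|\;|\zeta_{e_k}(t_0)|\le C\tau\sqrt D .
\]
This gives the required bound and completes the proof of the Theorem.

We list three consequences.

First, a time independent path is closed for every $\tau$. Letting $\tau\to0$ in \eqref{per} gives an affine minorant of $U$ on the divergence free fields. Therefore
\[
U^{**}(J)\ge\Phi(J)+c\,|v(J)|^2>\Phi(J),\qquad 0<|J|<\delta .
\]

Second, a profile that depends on a single linear combination of the coordinates has $\zeta_{e_1}\zeta_{e_2}=0$. By (c), $\mc D_J$ is bounded below on such profiles. So planar waves and their mixtures miss the minimum by a fixed amount. Since $0.3<1/\pi$, this applies at the density used in \cite{TPGH}, for fields that are strong enough.

Third, the minimizer is unique. Let $P$ be a law on paths which is invariant under time shifts, and put $\mathbf I(P)=E_P[\mc I_{[0,1]}]$. Averaging \eqref{stab} gives
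\begin{equation}\label{stat}
\mathbf I(P)\ge\Phi(J)+\nabla\Phi(J)\cdot\big(E_P[\bar\jmath]-J\big)+c\,E_P\Big[\int_0^1\mc D_J\,dt\Big].
\end{equation}
Suppose that $E_P[\bar\jmath]=J$ and $\mathbf I(P)=\Phi(J)$. Then $\mc D_J=0$ for a.e.\ $t$, almost surely, so the path stays on the translates of the wave. By \eqref{osc} its centre is $z(0)+vt$. If $J$ is nonresonant, invariance under time shifts forces $z(0)$ to be uniformly distributed. The only minimizing law is then the law $P_J$ of the wave with a uniform random translation.

\subsection{The conditioned process}

Let $\mathbb P$ be the law of the process \eqref{gen}, started from any configuration with $(m+o(1))N^d$ particles. Let $\mc J_{N,T}\in\R^d$ be the sum of the displacements of all jumps in $[0,T]$, divided by $N^{d+1}T$. For $n\in\Z^d$ and $s\ge0$ define
\[
\zeta^N_n(t)=\frac1{N^d}\sum_x\eta_x(t)\,e^{2\pi in\cdot x/N},\qquad
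\mc C_{N,T}=\frac1T\int_0^T\zeta_n^N(t+s)\,\overline{\zeta_n^N(t)}\,dt .
\]

\medskip\noindent{\bf Corollary.} {\it In the setting of the Theorem let $|J|<\delta$, and put
\[
\mc C_\infty=|\zeta_n(\rho_J)|^2\,e^{2\pi i\,s\,n\cdot v(J)} .
\]
For every $\gamma>0$ and all sufficiently small $\epsilon>0$,
\[
\limsup_{N,T\to\infty}\ \frac1{N^dT}\log\mathbb P\Big(|\mc C_{N,T}-\mc C_\infty|>\gamma\ \Big|\ |\mc J_{N,T}-J|<\epsilon\Big)<0,
\]
where the two limits are taken in either order.}

\medskip
Thus the modes $n=e_1,\dots,e_d$ oscillate without damping. For almost every $J$ their frequencies are rationally independent.

The proof rests on \cite[Theorem 2.1]{BGL}, which we recall. Take the trajectory on $[0,T]$ of the empirical density and of the time integrated empirical current, and make it periodic. This adds at the junction a current that is bounded uniformly in $N$. Let $R$ be the law of the periodic trajectory seen from a uniformly distributed time. It is a random element of the space of stationary laws on Skorohod space, endowed with the weak topology. The theorem states that, for constant $E$, $R$ satisfies the large deviation upper and lower bounds with speed $N^dT$ and rate $\mathbf I$. The bounds hold uniformly in the initial configuration and in either order of the limits. (The process of \cite{BGL} with field $2E$ is \eqref{gen} run twice as fast.)

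Let $X$ be the current integrated over space and over the time interval $[0,1]$. Let $X^K$ be its projection on the ball of radius $K$. A stationary law has no fixed jump times, so the maps
\[
P\mapsto\mc C(P)=E_P\big[\zeta_n(s)\overline{\zeta_n(0)}\big],\qquad P\mapsto E_P[X^K]
\]
are continuous. Moreover $\mc C(R)=\mc C_{N,T}+O(1/T)$ and $E_R[X]=\mc J_{N,T}+O(1/T)$.

We first remove the truncation. On the torus the numbers of possible jumps in the directions $e_k$ and $-e_k$ are equal; call this number $n_k\le N^d$. The compensator of the exponential martingale associated with $N^d\lambda\cdot X$ therefore grows at rate
\[
N^2\sum_kn_k\Big[\cosh\frac{E_k+\lambda_k}N-\cosh\frac{E_k}N\Big]\le C_\lambda N^d .
\]
Hence, for each $a>0$, we have $\mathbb E\,e^{2aN^d|X|}\le e^{C_aN^d}$ from any configuration, and the same bound holds on shorter time intervals. For $K$ large it follows that $\mathbb E\,e^{2aN^d|X-X^K|}\le2$. We apply the Markov property to consecutive unit intervals and Jensen's inequality to the average over their offset. The intervals containing the junction are separated off by the Schwarz inequality. This gives
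\[
\mathbb E\exp\big\{aN^dT\,E_R|X-X^K|\big\}\le2^Te^{C_aN^d}.
\]
Given $\epsilon$, we can thus choose $a$, and then $K$, so that the event $E_R|X-X^K|>\epsilon/4$ has exponential rate at least $\Phi(J)+2$.

For $K>|J|$, the open set $\{P:|E_P[X^K]-J|<\epsilon/2\}$ contains $P_J$, and $\mathbf I(P_J)=\Phi(J)$. So the conditioning event has rate at most $\Phi(J)$.

It remains to bound $\mathbf I$ from below on the closed set
\[
\big\{P:\ |\mc C(P)-\mc C_\infty|\ge\gamma/2,\ \ |E_P[X^K]-J|\le2\epsilon\big\}.
\]
Let $P$ belong to this set, with $\mathbf I(P)\le\Phi(J)+1$. By \eqref{split} we have $|X|^2\le C(1+\mc I_{[0,1]})$, so that $|E_P[X]-J|\le3\epsilon$ if $K$ is large. By \eqref{osc} and stationarity,
\[
|\mc C(P)-\mc C_\infty|^2\le C_{n,s}\,E_P\Big[\int_0^1\mc D_J\,dt\Big].
\]
Then \eqref{stat} yields $\mathbf I(P)\ge\Phi(J)+c_{n,s}\gamma^2-C\epsilon$. For small $\epsilon$ this is larger than $\Phi(J)$, and the Corollary follows.

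\appendix
\section{Supplement to Section~\ref{s:result}}

We prove (S1)--(S3). It is convenient to use the variable $x=Lu$, which runs over the torus $\mathbb T_L$ of side $L$. We denote by $|x|$ the distance from the origin and by $B_s$ the centred ball of radius $s$. The problem is to minimize
\[
H(\theta)=\int e(\theta),\qquad e(\theta)=\tfrac12\big(|\nabla\theta|^2+\sin^2\theta\big),
\qquad\text{subject to }\int\sin^2(\theta/2)=mL^d .
\]
In this Appendix constants do not depend on $L$. Powers of $L$ are absorbed in $e^{-cL}$ by decreasing $c$. Estimates hold for large $L$, uniformly over the minimizers.

\subsection{Symmetry and localization}

Minimizers exist by the direct method. The restriction $0\le\theta\le\pi$ is immaterial, since $\arccos(\cos\theta)$ has the same energy and mass as $\theta$. So a minimizer solves
\begin{equation}\label{EL}
\Delta\theta=F'(\theta),\qquad F(\theta)=\tfrac12\sin^2\theta+\omega\cos\theta,
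\end{equation}
for some multiplier $\omega$. It is real analytic, and $0<\theta<\pi$ by the strong maximum principle. The second variation
\[
Q(\psi)=\int\big\{|\nabla\psi|^2+F''(\theta)\psi^2\big\}
\]
is nonnegative for $\psi\perp\sin\theta$. Up to scaling it is the form in (S2), with $2\nu_0=L^2\omega$.

We first identify the limit shape, following Modica \cite{M87}. Let $\Theta(s)=2\arctan e^{-s}$, so that $-\Theta'=\sin\Theta=\operatorname{sech}s$. Test $H$ with $\Theta(|x|-R)$, choosing $R$ so that the mass is correct. This gives
\[
L^{1-d}H(\theta)\le2|\partial B_r|+o(1).
\]
Conversely $e(\theta)\ge2|\nabla_x\rho|$. Thus, on the unit torus, $\rho$ is bounded in $BV$ and $\int\chi(\rho)\to0$. Any limit point is the indicator of a set of volume $m$ and perimeter at most $|\partial B_r|$. By (H) this set is a ball. By lower semicontinuity of the perimeter in open sets, the energy outside any fixed macroscopic neighbourhood of its boundary is $o(L^{d-1})$.

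Next we use the reflection argument of Lopes \cite{Lopes}. For each $k$, some slab $\{a<x_k<a+L/2\}$ contains half of the mass. Extend by reflection the restrictions of $\theta$ to this slab and to its complement. The two extensions have the correct mass, and the mean of their energies is $H(\theta)$. Both are therefore minimizers, and by analyticity they coincide with $\theta$. After a translation, $\theta$ is even in every coordinate.

Functions that are odd in $x_k$ are orthogonal to $\sin\theta$, so $Q\ge0$ on them. The derivative $\partial_k\theta$ is such a function and solves the linearization of \eqref{EL}. It is not identically zero, because $\rho$ is close to the indicator of a ball. Hence it is the Dirichlet ground state in the slab $0<x_k<L/2$. It has a strict sign there, and
\begin{equation}\label{odd}
\psi\text{ odd in }x_k\ \text{ and }\ Q(\psi)=0\quad\Longrightarrow\quad\psi\in\R\,\partial_k\theta .
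\end{equation}
Translating by $L/2$ if necessary, we assume that $\partial_k\theta<0$ for $0<x_k<L/2$ and all $k$. We call such a minimizer \emph{centred}. The limit ball is then $B_r$.

To bound the multiplier we argue as in \cite{LM}. Fix a smooth vector field $Z$ on $\T$ with $\int_{B_r}\nabla\cdot Z\neq0$, and multiply \eqref{EL} by $Z(x/L)\cdot\nabla\theta$. Integrating by parts,
\[
\Big|\,\omega\int\cos\theta\;(\nabla\cdot Z)(x/L)\,dx\Big|\le C\,H(\theta)\le CL^{d-1}.
\]
The integral is asymptotic to $-2L^d\int_{B_r}\nabla\cdot Z$, whence $|\omega|\le C/L$. By elliptic estimates all derivatives of $\theta$ are bounded uniformly in $L$.

We now use the monotonicity formula of \cite{M89}. It states that if $\theta$ is a bounded solution of $\Delta\theta=\tilde F'(\theta)$ on $\R^d$, with $\tilde F\ge0$ smooth, then
\[
s\mapsto s^{1-d}\int_{x+B_s}\Big\{\tfrac12|\nabla\theta|^2+\tilde F(\theta)\Big\}
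\]
is nondecreasing. We apply it with $\tilde F=F+|\omega|$. If $\theta(x)\in[\pi/4,3\pi/4]$, the value at $s=1$ is at least some $c>0$. If $x$ is at distance at least $2\gamma L$ from $\partial B_{rL}$, the value at $s=\gamma L$ is at most $o(1)+C\gamma$. For small $\gamma$ the two are incompatible. Fix such a $\gamma$, and numbers
\[
r+2\gamma<r_1<r_2<1/2 .
\]
By connectedness, $\theta<\pi/4$ outside $B_{(r+2\gamma)L}$, and $\theta>3\pi/4$ in $B_{(r-2\gamma)L}$.

Where $\theta\le\pi/4$ we have $\Delta\theta\ge\theta/2$. Comparison with $\sum_k\cosh((y_k-x_k)/\sqrt2)$ shows that
\begin{equation}\label{barrier}
\theta\le\pi/4\ \text{ on }x+B_s\quad\Longrightarrow\quad\theta(x)\le Ce^{-cs}.
\end{equation}
The same holds for $\pi-\theta$. In particular, outside $B_{r_1L}$ we have $\theta\le h$, for some $h=e^{-cL}$.

\subsection{The shape of the droplet}

Regard $\tilde\theta=(\theta-h)_+$ as a function on $\R^d$ supported in the closure of $B_{r_1L}$. Let $\theta^*$ be its symmetric decreasing rearrangement. We claim that
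\begin{equation}\label{radial}
\|\theta-\theta^*\|_{L^\infty(\mathbb T_L)}\le e^{-cL}.
\end{equation}
The proof is a simple case of the quantitative P\'olya--Szeg\H o principle, cf.\ \cite{CEFT}.

A dilation of $\theta^*$ by a factor $1+O(h)$ has the correct mass and fits in the torus. By minimality, $H(\theta)\le H(\theta^*)+ChL^d$. We also have $H(\tilde\theta)\le H(\theta)+ChL^d$. The potential terms of $\tilde\theta$ and $\theta^*$ agree, so
\[
\int|\nabla\tilde\theta|^2-\int|\nabla\theta^*|^2\le e^{-cL}.
\]
For $0<t<\max\tilde\theta$ the set $\Omega_t=\{\tilde\theta>t\}$ is smooth, since the origin is the only critical point of $\theta$ in the ball. Let $b(t)$ and $a(t)$ be its volume and perimeter. Let $\Omega^*_t$ be the centred ball of the same volume, and $a_*(t)$ its perimeter. The coarea formula and the Schwarz inequality give
\[
\int|\nabla\tilde\theta|^2\ge\int\frac{a^2}{|b'|}\,dt,\qquad\int|\nabla\theta^*|^2=\int\frac{a_*^2}{|b'|}\,dt .
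\]
Since $\int|b'|\,dt\le L^d$, we deduce that $\int(a^2-a_*^2)^{1/2}dt\le e^{-cL}$.

The quantitative isoperimetric inequality \cite{FMP} states that
\[
\min_y|\Omega_t\,\triangle\,(y+\Omega_t^*)|\le C\,b\,\big[(a-a_*)/a_*\big]^{1/2}.
\]
The right hand side is at most $CL(a^2-a_*^2)^{1/2}$. As $\Omega_t=-\Omega_t$, choosing $y=0$ loses at most a factor $3$. Integration in $t$ gives $\|\tilde\theta-\theta^*\|_{L^1}\le e^{-cL}$. Both functions are uniformly Lipschitz, because rearrangement does not increase the Lipschitz constant. This implies \eqref{radial}.

Let $R$ be the radius at which $\theta^*=\pi/2$, so that $R/L\to r$. By \eqref{radial}, any local limit of $\theta(Re_1+\cdot)$ depends only on $x_1$. It is a bounded nonincreasing solution of $\theta''=\sin\theta\cos\theta$ with value $\pi/2$ at zero. The only such solutions are $\Theta$ and the constant $\pi/2$. The constant is excluded, since by \eqref{radial} it would make $L^{1-d}H(\theta)$ diverge. As $\theta^*$ is monotone, $\theta-\Theta(|x|-R)\to0$ uniformly. Then \eqref{barrier} gives
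\begin{equation}\label{tails}
\big|\theta(x)-\pi\mathbf 1_{\{|x|<R\}}\big|\le Ce^{-c||x|-R|}.
\end{equation}
By dominated convergence,
\[
\frac{mL^d-|B_R|}{|\partial B_R|}\ \longrightarrow\ \int_{\R}\big[\sin^2(\Theta(s)/2)-\mathbf 1_{\{s<0\}}\big]ds=0 .
\]
Therefore $R=rL+o(1)$. Writing $\Theta_L(x)=\Theta(|x|-rL)$, we conclude that
\begin{equation}\label{kink}
\|\theta-\Theta_L\|_\infty=o(1),\qquad\|\theta-\Theta_L\|^2=o(L^{d-1}).
\end{equation}

\subsection{Nondegeneracy and uniqueness}

Let $\Pi\psi$ be the spherical average of $\psi$ in $B_{r_2L}$, extended by zero, and let $n=\sin\theta/\|\sin\theta\|$. We claim that, if $\psi$ is even in every coordinate,
\begin{equation}\label{gap}
Q(\psi)+\langle\psi,n\rangle^2\ \ge\ \tfrac12\|\Pi\psi\|^2+L^{-2}\|\psi\|^2 .
\end{equation}

By \eqref{radial} we may replace $F''(\theta)$ by the radial potential $V=F''(\theta^*)$, and $n$ by $n^*=\sin\theta^*/\|\sin\theta^*\|$. The error is at most $e^{-cL}\|\psi\|^2$. We have $V\ge1/2$ outside $B_{r_1L}$. Hence the complement of $B_{r_2L}$ contributes at least half of the squared norm of $\psi$ there.

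In $B_{r_2L}$ we expand $\psi$ in spherical harmonics. A component of degree $l$ and radial part $f$ contributes
\[
Q_l(f)=\int_0^{r_2L}\Big\{f'^2+\Big(V+\frac{l(l+d-2)}{s^2}\Big)f^2\Big\}s^{d-1}ds .
\]
Norms of radial parts are taken with the weight $s^{d-1}$. The degree one is absent from $\psi$, but we use it to control the higher degrees.

If $f(r_2L)=0$, then $f(|x|)\,x_1/|x|$ extends by zero to a function on $\mathbb T_L$ that is odd in $x_1$. Hence $Q_1(f)\ge-e^{-cL}\|f\|^2$. To remove the boundary condition, let $f$ be the normalized ground state of $Q_1$ without it, and suppose that its eigenvalue $\Lambda$ is negative. For Lipschitz $g$,
\[
Q_1(gf)=\Lambda\|gf\|^2+\|g'f\|^2 .
\]
The choice $g=(e^{(s-r_1L)/2}-1)_+$ gives $\frac12\|gf\|^2\le\frac14(\|gf\|+1)^2$, that is, $\|gf\|\le C$. So $f$ has norm at most $e^{-cL}$ on $[r_2L-1,r_2L]$. Choosing now for $g$ a cutoff on this interval, we get $\Lambda\ge-e^{-cL}$. It follows that, for all $f$ and all $l\ge2$,
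\[
Q_l(f)\ge Q_1(f)+\frac{d+1}{(r_2L)^2}\,\|f\|^2\ge2L^{-2}\|f\|^2 .
\]

Consider finally $l=0$. By \eqref{kink}, $V=1-2\operatorname{sech}^2(s-rL)+o(1)$ uniformly. Moreover $n^*$ differs from the normalized function $\operatorname{sech}(s-rL)$ by $o(1)$ in norm. Take a partition $g_1^2+g_2^2=1$, with $g_1=1$ for $|s-rL|\le\sqrt L$, $g_1=0$ for $|s-rL|\ge2\sqrt L$, and $|g_i'|\le CL^{-1/2}$. Then
\[
Q_0(f)\ge Q_0(g_1f)+Q_0(g_2f)-o(1)\|f\|^2,\qquad Q_0(g_2f)\ge(1-o(1))\|g_2f\|^2 .
\]
In terms of $s^{(d-1)/2}g_1f$, the form $Q_0(g_1f)$ is, up to $o(1)\|f\|^2$, that of the operator $-\partial_s^2+1-2\operatorname{sech}^2(s-rL)$ on the line. This operator has the simple eigenvalue $0$, with eigenfunction $\operatorname{sech}(s-rL)$, and the rest of its spectrum is $[1,\infty)$. Since $\langle\psi,n^*\rangle=\langle\Pi\psi,n^*\rangle$, the component of degree zero and the term $\langle\psi,n^*\rangle^2$ contribute together at least $(1-o(1))\|\Pi\psi\|^2$. Summing all the contributions proves \eqref{gap}.

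The form $Q$ does not couple different parity classes, and the constraint $\psi\perp\sin\theta$ concerns only the class that is even in every coordinate. Thus \eqref{gap} and \eqref{odd} imply (S2).

Now let $\theta_1,\theta_2$ be two centred minimizers, and put $\psi=\theta_2-\theta_1$. Let $F$, $Q$ and $n$ refer to $\theta_1$. The functional $\int\{\frac12|\nabla\theta|^2+F(\theta)\}$ is stationary at $\theta_1$ and takes the same value at $\theta_2$. Hence $Q(\psi)\le C\|\psi\|_\infty\|\psi\|^2$. The equality of the masses gives $|\langle\psi,\sin\theta_1\rangle|\le\frac12\|\psi\|^2$, while $\|\sin\theta_1\|^2\ge cL^{d-1}$. By \eqref{gap},
\begin{equation}\label{uniq}
\tfrac12\|\Pi\psi\|^2+L^{-2}\|\psi\|^2\le C\big(\|\psi\|_\infty+L^{1-d}\|\psi\|^2\big)\|\psi\|^2 .
\end{equation}
The bracket is $o(1)$ by \eqref{kink}, and $\|\psi-\Pi\psi\|\le e^{-cL}$ by \eqref{radial}. The first term of \eqref{uniq} then gives $\|\psi\|\le e^{-cL}$. Since $\psi$ is uniformly Lipschitz, the bracket is itself exponentially small. The second term of \eqref{uniq} now forces $\psi=0$.

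The centred minimizer is therefore unique, and in particular invariant under permutations of the coordinates. This completes the proof of (S1).

\subsection{Mobility of the droplet}

To prove (S3) we return to the unit torus, represented by $[-\frac12,\frac12]^d$. Normalize $w$ to have mean zero. It is odd in $u_1$ and periodic, so it vanishes for $u_1=\pm\frac12$. The function $Y=u_1+w$ solves $\nabla\cdot(\chi(\rho_0)\nabla Y)=0$. By the maximum principle, $|Y|\le\frac12$.

The function $w$ minimizes $\int\chi(\rho_0)|e_1+\nabla w|^2$ among periodic functions. Comparing it with a fixed smooth function equal to $-u_1$ on $B_{r_1}$, we get
\[
\int\chi(\rho_0)\,|\nabla Y|^2\le e^{-cL}.
\]
Fix $K>0$, and let $\Sigma$ be the shell $\big||u|-r\big|\le K/L$. By \eqref{kink}, $\chi(\rho_0)\ge c_K>0$ on $\Sigma$. The function $Y$ has mean zero on every centred sphere. Since $d\ge2$, the Poincar\'e inequality holds on these spheres, and so $\int_\Sigma Y^2\le C_Ke^{-cL}$.

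By \eqref{tails}, $|\nabla\rho_0|\le CL\,e^{-cL||u|-r|}$. Splitting the integral between $\Sigma$ and its complement,
\[
\Big|\int Y\,\partial_1\rho_0\Big|\le C_Ke^{-cL}+Ce^{-cK}.
\]
As $K$ is arbitrary, this integral tends to zero when $L\to\infty$. Finally, $\rho_0$ is exponentially small on the faces of the cube, so that
\[
\int\rho_0\,\partial_1w=\int u_1\,\partial_1\rho_0-\int Y\,\partial_1\rho_0\ \longrightarrow\ -m .
\]
This proves (S3).

\end{document}
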